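\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{ThmA}{Theorem A}
\newtheorem*{ThmB}{Theorem B}
\newtheorem*{ThmC}{Theorem C}
\newtheorem*{ThmD}{Theorem D}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\Lb}{\overline{L}}
\newcommand{\Gb}{\overline{\Gamma}}
\newcommand{\Lp}{{L^p(\mathbb{P})}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator*{\avg}{avg}
\DeclareMathOperator*{\osc}{osc}

\begin{document}

\title[Fundamental solutions of non-homogeneous H\"ormander operators]
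{Global estimates and asymptotics for the fundamental solution of non-homogeneous H\"ormander operators with drift}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $L=-\sum_kY_k^*Y_k+Y_0$ be a uniformly H\"ormander operator in $\R^n$ whose coefficients are bounded with respect to a system of homogeneous H\"ormander vector fields $X_j$. The drift $Y_0$, which may be needed in the rank condition, is the sum of a homogeneous field $X_0$ and of a field with a bounded stream matrix. No homogeneity, invariance or nilpotency is required of the $Y_k$. We construct a global fundamental solution $\Gamma$ and prove that at large distances it satisfies the Nagel--Stein--Wainger upper estimate in the geometry of the $X_j$, and the matching lower estimate if $X_0=0$. When the $X_j$ are left invariant and the coefficients are periodic, or stationary and locally determined by independent variables, we prove that $\Gamma$ is asymptotic, at the optimal rate, to the fundamental solution of a homogeneous H\"ormander operator. In this case we also find the leading term of every derivative of $\Gamma$, and all entire solutions with growth of order less than two.
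\end{abstract}
\maketitle

\section{Introduction and main results}

The subject of this paper is the behavior at large distances of the fundamental solution of a H\"ormander operator with drift
\[
L=-\sum_{k=1}^{\ell}Y_k^*Y_k+Y_0\qquad\text{in }\R^n,\quad n>2 .
\]
For divergence-free $Y_k$ this is $\sum_kY_k^2+Y_0$. The vector fields are not assumed to be homogeneous, to be invariant under a group law, or to generate a finite-dimensional Lie algebra.

The local theory of such operators goes back to H\"ormander \cite{H}, Rothschild and Stein \cite{RS}, Nagel, Stein and Wainger \cite{NSW} and S\'anchez-Calle \cite{SC}. Global results have mostly relied on exact symmetries. Folland \cite{F} treated homogeneous left invariant operators. Biagi, Bonfiglioli and Bramanti \cite{BBB}, building on \cite{BB}, removed the invariance and kept the homogeneity. For sums of squares they proved
\begin{equation}\label{nsw}
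\Gamma(x;y)\approx\frac{d(x,y)^2}{|B(x,d(x,y))|},
\end{equation}
together with bounds on all derivatives; with a drift they obtained the upper bounds only. Without symmetries, the closest results are those of Kusuoka and Stroock \cite{KS} and of Saloff-Coste and Stroock \cite{SS} on symmetric subelliptic operators, and that of Osada \cite{O} on elliptic operators whose drift has a bounded stream matrix. In these three papers the second order part is subelliptic by itself. We treat the case in which it need not be.

Homogeneous vector fields will only serve as a background geometry.

\begin{itemize}
\item[\textbf{(H.1)}] $X_1,\dots,X_m$ are linearly independent smooth vector fields, homogeneous of degree $1$ for dilations $\delta_\lambda(x)=(\lambda^{\sigma_1}x_1,\dots,\lambda^{\sigma_n}x_n)$ with $1=\sigma_1\le\dots\le\sigma_n$. The smooth field $X_0$ is homogeneous of degree $2$, possibly zero. Together they satisfy H\"ormander's rank condition.
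\end{itemize}

Let $d(x,y)$ be the infimum of the $r>0$ such that $x$ is joined to $y$ in unit time by a curve with velocity $\sum_{j\geq0}a_jX_j$, where $|a_0|\le r^2$ and $|a_j|\le r$ for $j\ge1$. This is a distance; its balls are denoted by $B(x,r)$. Fix a basis $Z_1,\dots,Z_N$ of the Lie algebra generated by the $X_j$, with $Z_i$ homogeneous of degree $\nu_i$ and $Z_i=X_i$ for $i\le m$. Then $\nu_i\ge2$ for $i>m$, and every $Z_i$ is divergence-free. We put
\[
\nabla u=(Z_1u,\dots,Z_Nu),\qquad \dv\Phi=\textstyle\sum_iZ_i\Phi_i,\qquad |u|_k=\sum_{j\le k}|\nabla^ju|,
\]
and write $C_b^\infty$ for the space of functions with every $|u|_k$ bounded.

\begin{itemize}
\item[\textbf{(H.2)}] There are an integer $s$ and functions $y_{ki}$, $h_{ij}=-h_{ji}$, $c_{iI}$ in $C^\infty_b$ such that
\[
Y_k=\sum_iy_{ki}Z_i\quad(k\ge1),\qquad Y_0u=X_0u+\sum_{i,j}Z_i(h_{ij}Z_ju),\qquad Z_i=\sum_{I}c_{iI}Y_{[I]},
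\]
where $Y_{[I]}$ runs over the commutators of $Y_0,\dots,Y_\ell$ of length $1,\dots,s$.
\end{itemize}

The last identity is a uniform rank condition. Since the \emph{stream matrix} $h$ is skew, $Y_0$ is a vector field. With $A_{ij}=\sum_ky_{ki}y_{kj}+h_{ij}$ we have
\[
L=\dv(A\nabla\,\cdot\,)+X_0,\qquad L^*=\dv(A^T\nabla\,\cdot\,)-X_0 .
\]
The symmetric part of $A$ may have rank one. Our second theorem also requires the following assumption.

\begin{itemize}
\item[\textbf{(H.3)}] The $X_j$ are left invariant on a homogeneous group $\G$ of homogeneous dimension $Q$. The coefficients depend measurably on independent random variables $(\omega_z)_{z\in\mathcal Z}$, where $\mathcal Z\subset\G$ has a bounded number of points in each unit ball, and $A(x)$ depends only on the $\omega_z$ with $d(x,z)<1$. Assumption (H.2) holds for every $\omega$, with bounds independent of $\omega$. The law of $A$ is invariant under left translation by $\Lambda$, which is either $\G$ or a cocompact lattice in $\G$.
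\end{itemize}

This covers periodic coefficients, independent perturbations of them in each cell, and local functions of a Poisson process.

\begin{example}
(1) Take $X_j=\partial_j$ for $j=1,\dots,n$, and $X_0=0$. In $\R^3$ the operator
\[
\partial_3^2+\cos x_3\,\partial_1+\sin x_3\,\partial_2
\]
satisfies (H.2), with $\ell=1$, $h_{31}=\sin x_3$ and $h_{32}=-\cos x_3$. So does any perturbation of its coefficients $y,h$ in $C_b^\infty$ that is small in $C^2$.

(2) For any background, (H.2) holds for $\sum_{i,j\le m}X_i(a_{ij}X_j\,\cdot\,)+X_0$ if $a\in C_b^\infty$ is uniformly positive definite. This includes the operators of \cite{BBB}, as well as Grushin, parabolic and Kolmogorov operators with variable coefficients.

(3) The field $X_0$ records the mean drift. For instance $\Delta+\partial_n$ satisfies (H.2) with $X_0=\partial_n$ and $X_j=\partial_j$ for $j<n$.
\end{example}

As in \cite{BBB}, a \emph{fundamental solution} is a function $\Gamma(x;y)$, locally integrable in $y$, such that $\int\Gamma(x;y)L\varphi(y)\,dy=-\varphi(x)$ for all $x$ and all $\varphi\in C_0^\infty$. Constants denoted by $C,c,R_0$ depend only on the data in the assumptions and on parameters that have been fixed.

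\begin{theorem}\label{main1}
Assume \emph{(H.1)} and \emph{(H.2)}. Then $L$ has a fundamental solution $\Gamma\ge0$, and the following statements hold with $d=d(x,y)$.

\emph{(I).} If $d\ge1$, then $\Gamma(x;y)\le C\,d^2/|B(x,d)|$.

\emph{(II).} If $X_0=0$ and $d\ge R_0$, then $\Gamma(x;y)\ge c\,d^2/|B(x,d)|$.

\emph{(III).} If $X_0=0$, every bounded solution of $Lu=0$ in $\R^n$ is constant.
\end{theorem}

Note that $X_0=0$ does not mean that $L$ has no drift. For the operators in (1) above we get $\Gamma\approx|x-y|^{-1}$ at large distances.

We call a family of random variables \emph{tame} if their norms in $\Lp$ are at most $Cp^C$ for all $p\ge1$, with one constant $C$. This amounts to a uniform stretched exponential moment. The letter $\CC$ denotes a member of a tame family; it may depend on the points and radii involved. Products, averages and sums with summable weights of tame variables are tame. On a group, $x_1,\dots,x_m$ denote the exponential coordinates of degree one.

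\begin{theorem}\label{main2}
Assume \emph{(H.1)--(H.3)}. There are a constant positive definite matrix $\bar a$, not necessarily symmetric, and random solutions $\psi_k=x_k+\phi_k$ of $L\psi_k=0$ and $\psi_k^*=x_k+\phi^*_k$ of $L^*\psi^*_k=0$, $k\le m$, with $|\phi_k|_j(x)+|\phi_k^*|_j(x)\le\CC$ for each $j$, that have the following properties. Let $\Gb$ be the homogeneous fundamental solution of
\[
\Lb=\sum_{k,j\le m}\bar a_{kj}X_kX_j+X_0 ,
\]
and let $d=d(x,y)\ge1$.

\emph{(I).} One has $|\Gamma(x;y)-\Gb(x;y)|\le\CC\,d^{1-Q}$.

\emph{(II).} For $i,j\ge0$ and $\kappa=\min(i,1)+\min(j,1)$,
\[
|\nabla_x^i\nabla_y^j\Gamma(x;y)|\le\CC\,d^{2-Q-\kappa}.
\]

\emph{(III).} Let $D_x^0=D_y^0=\mathrm{id}$ and, for $i,j\ge1$, let $D_x^i=\sum_k\nabla^i\psi_k(x)X_k^x$ and $D_y^j=\sum_k\nabla^j\psi_k^*(y)X_k^y$. For every $\alpha\in(0,1)$ and $i,j\geq0$,
\[
|\nabla_x^i\nabla_y^j\Gamma(x;y)-D_x^iD_y^j\Gb(x;y)|\le\CC\,d^{2-Q-\kappa-\alpha}.
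\]

\emph{(IV).} Almost surely, every entire solution of $Lu=0$ that is $O(d(0,x)^\beta)$ at infinity for some $\beta<2$ is a linear combination of $1,\psi_1,\dots,\psi_m$.
\end{theorem}

Thus homogeneous H\"ormander operators, which by \cite{RS} are the models at small scales, are also the models at large scales. The two models can be unrelated: in (1) there is a single diffusion field, while $\Lb$ is elliptic.

\begin{remark}
By (III), $\nabla_x(\Gamma-\Gb)$ equals $\sum_k\nabla\phi_k(x)X_k^x\Gb$ up to a smaller error. Hence the exponent in (I) cannot be improved when the $\phi_k$ are not constant. Likewise, no decay is gained beyond the first derivative in $x$ when $\nabla^2\psi_k\neq0$ for some $k$.

We do not treat unbounded stream matrices, nor the local range $d<1$. For $X_0\neq0$ a lower bound at all points is false, as the heat operator shows. In that case our only lower bound is the one that (I) gives along the cones where $\Gb>0$.
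\end{remark}

For uniformly elliptic operators in Euclidean space, Theorem \ref{main2} belongs to the theory of Avellaneda and Lin \cite{AL} and to its stochastic counterpart; see \cite{GO,MO,GNO,AKM}. For left invariant sub-Laplacians with drift on groups of polynomial growth, where the diffusion fields generate the Lie algebra, large-scale asymptotics are due to Alexopoulos \cite{Al}. Related degenerate problems are periodic homogenization on Carnot groups \cite{FGN}, random Hamilton--Jacobi equations on them \cite{DDMM}, and the kinetic Fokker--Planck equation in a random \cite{PV} or periodic \cite{Ga} potential. We know of no earlier published quantitative result for general random H\"ormander operators.

We close with the method. Energy identities control only $Yu=(Y_1u,\dots,Y_\ell u)$, which may be far from controlling $\nabla u$. Our substitute for ellipticity is Lemma \ref{basic}: the rank condition bounds \emph{weak averages} of $\nabla w$ by $|Yw|+|Lw|$, in $L^1$ and for every $w$. It therefore applies to powers and logarithms of solutions, and Moser's scheme \cite{M} can be run in $L^1$ above the unit scale. This proves Theorem \ref{main1} on groups. The general case follows by the saturation method of \cite{BB,BBB}, after adding vertical vector fields that restore the rank condition on the lifting group (Section \ref{sec:lower}). For Theorem \ref{main2} we adapt three known ideas: self-improving variance bounds for correctors \cite{GO,GNO,JO}, the oscillating test functions of Murat and Tartar \cite{MT}, and the iteration of \cite{AL}.

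\section{Notation and known results}

We shall use four known theorems. The first is contained in \cite[Theorem A, Section 2, Corollary 4.11, Theorem 5.1 and Section 9]{BBB}. If $N=n$, the $X_j$ are already left invariant and nothing has to be lifted.

\begin{ThmA}
Assume \emph{(H.1)} and $N>n$. There is a homogeneous group $\G=\R^n_x\times\R^{N-n}_\xi$, of homogeneous dimension $Q$ and with dilations of the form $(\delta_\lambda x,E_\lambda\xi)$, whose Lie algebra is generated by fields $\widetilde X_j$ that have the same degrees as the $X_j$ and are mapped to them by $\pi(x,\xi)=x$. Their control distance satisfies $\tilde d((x,\xi),(y,\eta))\ge d(x,y)$, and
\[
\int\tilde d\big((x,0),(y,\eta)\big)^{2-Q}\,d\eta\le C\,\frac{d(x,y)^2}{|B(x,d(x,y))|}\qquad(x\ne y).
\]
If $X_0=0$, the reverse inequality holds with another constant.
\end{ThmA}

\emph{From now on, except at the end of Section \ref{sec:lower}, the $X_j$ are left invariant on a homogeneous group $\G$}, with dilations $\delta_\lambda$ and $Q\ge3$. We use exponential coordinates, so that $\nabla x_k=e_k$ and $X_0x_k=0$ for $k\le m$. We write $|x|=d(0,x)$ and $B_r=B(0,r)$, denote mean values by $\avg$, and put
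\[
[u]_{x,r}=\Big(\avg_{B(x,r)}|u|^2\Big)^{1/2},\qquad [u]_r=[u]_{0,r}.
\]
A \emph{dyadic} number is one of $1,2,4,\dots$ The bounds in (H.2) are preserved by left translations and by passing to $L^*$. So it suffices to prove estimates for $L$ and for balls centered at $0$.

The next statement is H\"ormander's theorem \cite{H} with the estimates given by Kohn's proof \cite{K}; see also \cite[Chapter 5]{BrBr}. The constant involves only finitely many derivatives of the functions in (H.2).

\begin{ThmB}
For $0\le\mu\le1$ the operator $L-\mu$ is hypoelliptic. Given bounded open sets $U'\Subset U$ and integers $k,M$, there are $k'$ and $C$, independent of $\mu$, such that
\[
\|u\|_{C^k(U')}\le C\|(L-\mu)u\|_{C^{k'}(U)}+C\|u\|_{H^{-M}(U)} .
\]
\end{ThmB}

In particular,
\begin{equation}\label{loc}
|u|_k(x)\le C\int_{B(x,1)}|u|+C\sup_{B(x,1)}|(L-\mu)u|_{k'} .
\end{equation}

\begin{ThmC}[{\cite[Section 2]{F}}]
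Let $\Lb$ be left invariant and homogeneous of degree $2<Q$, with $\Lb$ and $\Lb^*$ hypoelliptic. Then $-\Lb$ is inverted on both sides, on $C_0^\infty$, by a kernel $\Gb(x;y)=\gamma(y^{-1}x)$, where $\gamma$ is smooth off $0$ and homogeneous of degree $2-Q$.
\end{ThmC}

\begin{ThmD}[{\cite[Theorem 2]{BBLM}}]
Let $F$ be a bounded function of independent variables $\omega_z$, and let $F^z$ be obtained by replacing $\omega_z$ with an independent copy. For $p\ge2$,
\[
\|F-\E F\|_{\Lp}\le C\sqrt p\,\Big\|\Big(\sum_z|F^z-F|^2\Big)^{1/2}\Big\|_{\Lp}.
\]
\end{ThmD}

The passage from finitely to countably many variables follows from Jensen's inequality and martingale convergence.

For $\varphi\in C_0^\infty(B_1)$ put $\varphi_r=r^{-Q}\varphi\circ\delta_{1/r}$ and
\[
M_r^\varphi u(x)=\int u(xy)\varphi_r(y)\,dy .
\]
All estimates involving $\varphi$ will be uniform on bounded subsets of $C_0^\infty(B_1)$. If $Z$ is left invariant of degree $\nu$, and $Z^R$ is the right invariant field that agrees with it at $0$, then
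\begin{equation}\label{comm}
M_r^{Z\varphi}u=-r^{\nu}M_r^\varphi(Zu),\qquad M_r^{Z^R\varphi}u=-r^{\nu}Z(M_r^\varphi u).
\end{equation}
If $\int\varphi=0$, there are $\varphi^j,\tilde\varphi^j\in C_0^\infty(B_1)$ with
\begin{equation}\label{dec}
\varphi=\sum_{j=0}^mX_j\varphi^j=\sum_{j=0}^mX_j^R\tilde\varphi^j .
\end{equation}
Indeed $B_1$ is connected, so $\varphi$ is the divergence of a vector field compactly supported in $B_1$. Expanding that field in the basis $Z_i$ gives $\varphi=\sum_iZ_i\Phi_i$, and each $Z_i$ is a combination of products of the $X_j$. The right invariant case is the same.

Fix $\rho\in C_0^\infty(B_1)$ with $\rho\ge0$, $\int\rho=1$ and $\rho\ge c$ on $B_{1/2}$, and write $M_r=M_r^\rho$. Then $M_{r/2}-M_r=M_r^\varphi$ for $\varphi=\rho_{1/2}-\rho$, which has integral zero. Cutoff functions at scale $r\geq1$ are always dilates of fixed ones.

\section{From the unit scale to large scales}

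The goal of this section is to obtain inequalities of Poincar\'e and Caccioppoli type on balls of radius at least one. Both come from the following lemma.

\begin{lemma}\label{basic}
For $w\in C^2$ and $\Phi\in C_0^\infty(\G;\R^N)$,
\[
\Big|\int\Phi\cdot\nabla w\Big|+\Big|\int\Phi\cdot A\nabla w\Big|\le C\int|\Phi|_s\,\big(|Yw|+|Lw|\big).
\]
\end{lemma}

\begin{proof}
Expand the commutators in (H.2) into products. Whenever the last factor is $Y_0$, replace it by $L+\sum_kY_k^*Y_k$. This gives
\[
Z_i=T_{i0}L+\sum_{k\ge1}T_{ik}Y_k,
\]
where the $T_{ik}$ are polynomials of order at most $s$ in the $Z_j$, with coefficients in $C_b^\infty$. Move the $T_{ik}$ onto $\Phi$, or onto $A^T\Phi$, by integrating by parts.
\end{proof}

\begin{lemma}\label{locgrad}
For smooth $u$ and every $k$,
\[
|\nabla u|_k(x)\le C\int_{B(x,1)}|Yu|+C\sup_{B(x,1)}|Lu|_{k'} .
\]
\end{lemma}

\begin{proof}
Let $x=0$, let $U\subset B_1$ be a coordinate cube centered at $0$, and let $\theta\in C_0^\infty(U)$ be a product of functions of one variable with integral $1$. For $\varphi\in C_0^\infty(U)$, integration in one variable at a time gives $\varphi-\theta\int\varphi=\dv\Phi$, with $\Phi\in C_0^\infty(U)$ and $\|\Phi\|_{C^s}\le C\|\varphi\|_{C^s}$. Put $c=\int u\theta$. Then $\int(u-c)\varphi=-\int\Phi\cdot\nabla u$, so by Lemma \ref{basic}
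\[
\|u-c\|_{H^{-M}(U)}\le C\int_U(|Yu|+|Lu|)
\]
for $M$ large. Apply Theorem B to $u-c$.
\end{proof}

As in \cite{H}, and in \cite{AAMN} for kinetic equations, we next estimate $X_0w$ in a negative norm by means of the equation. Put $\chi=1+1/Q$.

\begin{proposition}[Poincar\'e inequality]\label{poinc}
Let $w\in C^2$ and $r\ge1$. If $\int\varphi=0$, then
\begin{equation}\label{LP}
|M_r^\varphi w(x)|\le C\avg_{B(x,r)}\big(r|Yw|+r^2|Lw|\big).
\end{equation}
If $r$ is dyadic, then
\begin{equation}\label{sob}
\Big(\avg_{B(x,r)}|M_1w-M_rw(x)|^\chi\Big)^{1/\chi}\le C\avg_{B(x,2r)}\big(r|Yw|+r^2|Lw|\big).
\end{equation}
\end{proposition}

\begin{proof}
Let $x=0$. By \eqref{comm}, \eqref{dec} and $X_0w=Lw-\dv(A\nabla w)$,
\[
-M_r^\varphi w(0)=r\sum_{j\ge1}\int\varphi^j_r\,X_jw+r^2\int\varphi^0_r\,Lw+r^2\int\nabla\varphi^0_r\cdot A\nabla w .
\]
Since $|\varphi_r^j|_s\le Cr^{-Q}$ and $|\nabla\varphi_r^0|_s\le Cr^{-Q-1}$, Lemma \ref{basic} gives \eqref{LP}.

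For dyadic $t\in[2,r]$, \eqref{LP} and Minkowski's inequality give
\[
\|M_{t/2}w-M_tw\|_{L^\chi(B_r)}\le Ct^{Q/\chi-Q}\int_{B_{2r}}\big(t|Yw|+t^2|Lw|\big).
\]
As $1+Q/\chi-Q>0$, the sum of these bounds is at most a constant times the one for $t=r$. Finally, for $z\in B_r$ we have $M_rw(z)-M_rw(0)=M_{2r}^\varphi w(0)$, where $\varphi$ has integral zero and lies in a bounded subset of $C_0^\infty(B_1)$. One more use of \eqref{LP} proves \eqref{sob}.
\end{proof}

\begin{proposition}[Caccioppoli inequality]\label{cacc}
Let $r\ge1$, and let $w\in C^2(B(x,2r))$ satisfy $w\ge0$, $Lw\ge0$ and $|Yw|^2\le2wLw$. Then
\[
\int_{B(x,r)}Lw\le Cr^{-2}\int_{B(x,2r)}w .
\]
\end{proposition}

\begin{proof}
Let $x=0$. Testing $Lw$ against a cutoff, and moving $L$ onto the cutoff, gives the crude bound $\int_{B_{3r/2}}Lw\le C\int_{B_{2r}}w$.

Now let $\eta$ be a cutoff equal to $1$ on $B_r$ and supported in $B_{3r/2}$. Then $|X_0\eta^2|\le Cr^{-2}$ and
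\begin{equation}\label{cut}
|\nabla\eta^2|_s\le C(\eta/r+r^{-2}).
\end{equation}
By Lemma \ref{basic},
\[
\int\eta^2Lw\le Cr^{-2}\int_{B_{2r}}w+C\int_{B_{3r/2}}\Big(\frac\eta r+\frac1{r^2}\Big)\big(\sqrt{2wLw}+Lw\big).
\]
By Young's inequality the last term is at most $\frac12\int\eta^2Lw+Cr^{-2}\int_{B_{3r/2}}(w+Lw)$. Absorb the first part and apply the crude bound to the second.
\end{proof}

The chain rule $L\,\Phi(v)=\Phi'(v)Lv+\Phi''(v)|Yv|^2$ shows that the proposition applies to $w=v^p$ if $v\ge0$, $Lv\ge0$ and $p\ge2$. It also applies to $w=u^2$ if $Lu=\mu u$ with $\mu\geq0$, and then it reads
\begin{equation}\label{cacc2}
\int_{B(x,r)}\big(|Yu|^2+\mu u^2\big)\le Cr^{-2}\int_{B(x,2r)}u^2 .
\end{equation}

\begin{corollary}\label{sol}
Let $r\ge1$, let $t\le r$ be dyadic, and let $Lu=0$ in the ball that appears on the right-hand side. Then
\begin{gather}
[\nabla u]_{x,r}\le\frac Cr[u]_{x,4r},\qquad \Big[\osc_{B(\cdot,1)}u\Big]_{x,r}\le\frac Cr[u]_{x,8r},\label{grad}\\
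[u-M_tu]_{x,r}\le C\,\frac tr\,[u]_{x,8r}.\label{moll}
\end{gather}
\end{corollary}

\begin{proof}
We have $\osc_{B(z,1)}u\le C\sup_{B(z,1)}|\nabla u|$, so \eqref{grad} follows from Lemma \ref{locgrad} and \eqref{cacc2}. For \eqref{moll}, bound $u-M_1u$ by the oscillation, and bound $M_1u-M_tu$ by summing \eqref{LP} over the dyadic scales and using \eqref{cacc2}.
\end{proof}

\section{Global upper estimates of $\Gamma$}

In this section we construct $\Gamma$ on a group and prove the following bound.

\begin{theorem}\label{upper}
For $d(x,y)\ge1$ one has $\Gamma(x;y)\le Cd(x,y)^{2-Q}$. Moreover
\begin{equation}\label{ball}
\int_{B(z,r)}\Gamma(x;y)\,dy\le Cr^2\qquad(x,z\in\G,\ r\ge1).
\end{equation}
\end{theorem}

We begin with the resolvent. For $0<\mu\le1$ and $f$ smooth and bounded, the equation $(\mu-L)u=f$ has exactly one bounded solution $G_\mu f$. Indeed, the function $g=M_1|\cdot|$ tends to infinity, and $Lg$ is bounded by \eqref{comm}. Evaluating the equation at a maximum of $\pm u-\varepsilon g$ shows that $\inf f\le\mu u\le\sup f$, which gives uniqueness and positivity. For existence, replace $A$ by $A+\varepsilon I$, solve the Dirichlet problem on an exhaustion by smooth bounded domains, take a weak-$*$ limit and use Theorem B. For $f,g\in C_0^\infty$ the same approximation gives
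\begin{equation}\label{energy}
\int g\,G_\mu f=\int f\,G_\mu^*g,\qquad \int\big(|YG_\mu f|^2+\mu|G_\mu f|^2\big)\le\int f\,G_\mu f,
\end{equation}
where $G^*_\mu$ is the resolvent of $L^*$. By duality, $\mu\|G_\mu f\|_{L^1}\le\|f\|_{L^1}$. For $f\ge0$, $G_\mu f$ increases as $\mu$ decreases.

Theorem \ref{upper} is a consequence of the next two propositions.

\begin{proposition}\label{exist}
For $f\in C_0^\infty$ the limit $Gf=\lim_{\mu\to0}G_\mu f$ exists, and $LGf=GLf=-f$. The operator $G$ has a locally integrable kernel $\Gamma(x;y)\ge0$, and the corresponding kernel for $L^*$ is $\Gamma(y;x)$. The function $\Gamma$ is smooth off the diagonal, and each $\nabla_x^i\nabla_y^j\Gamma$ is bounded when $d(x,y)$ stays in a compact subset of $(0,\infty)$. Finally,
\begin{equation}\label{double}
\int_{B(x,1)}\Gamma(x;y)\,dy\le C,\qquad \iint_{B(x,r)\times B(x,r)}\Gamma\le Cr^{Q+2}\quad(r\ge1).
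\end{equation}
\end{proposition}

\begin{proposition}\label{moser}
If $R\ge1$ and $v\in C^2(B(x,R))$ satisfies $v\ge0$ and $Lv\ge0$, then $v(x)\le C\avg_{B(x,R)}v$. The same inequality holds for $v=|u|$ if $Lu=0$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{upper}]
If $d=d(x,y)\ge4$, apply Proposition \ref{moser} on balls of radius $d/4$, to $L$ in the first variable and to $L^*$ in the second, and then use \eqref{double}. The range $1\le d\le4$ is covered by Proposition \ref{exist}. Integrating, and using the first bound in \eqref{double}, we get \eqref{ball}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{exist}]
Let $u=G_\mu\rho_r$ and $I=M_ru(0)$. Then $\|Yu\|_{L^2}^2\le I$ and $\|Lu\|_{L^1}\le2$. Since $u\in L^1$, we have $M_tu(0)\to0$ as $t\to\infty$. Summing \eqref{LP} over $t=2r,4r,\dots$, we find
\[
I\le C\sum_t\big(t^{1-Q/2}\sqrt I+t^{2-Q}\big).
\]
As $Q>2$, this gives $I\le Cr^{2-Q}$, uniformly in $\mu$. Hence $G_\mu f$ is bounded in $L^1_{\rm loc}$ and, by \eqref{loc}, in $C^\infty$. The limit therefore exists and inverts $-L$ on both sides. Also \eqref{double} holds, for the moment with the positive measure $f\mapsto Gf(x)$ in place of $\Gamma(x;y)\,dy$.

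Let $U,V$ be disjoint balls. If $g\in C_0^\infty(U)$ and $|g|\le1$, then $G^*g$ solves $L^*G^*g=0$ in $V$ and is bounded in $L^1(V)$. By Theorem B and duality, $\|Gf\|_{L^1(U)}\le C\|f\|_{H^{-M}}$ for every $M$ and every $f$ supported in a fixed compact subset of $V$. By Theorem B again, all derivatives of $Gf$ satisfy this bound locally in $U$. So the kernel is smooth off the diagonal, with the stated bounds. The same argument applies to the kernel $\Gamma_\mu\le\Gamma$ of $G_\mu$.

It remains to exclude an atom at $y=x$. Suppose there is one, and insert $f(y)=\varepsilon^a\beta((y-x)/\varepsilon)$, with $\beta\in C_0^\infty$ arbitrary, in the identity $GLf(x)=-f(x)$. Letting $\varepsilon\to0$ with $a=2$ gives $Y_k(x)=0$ for all $k\ge1$. Then $Lf$ stays bounded for $a=1$ too, and we get $Y_0(x)=0$. This contradicts the rank condition.
\end{proof}

\begin{proof}[Proof of Proposition \ref{moser}]
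The second assertion follows from the first, applied to $(u^2+\varepsilon)^{1/2}$. We prove the first in three steps.

(I) \emph{The unit scale.} Let $w\ge0$ and $Lw\ge0$ in $B(z,1/2)$. Let $\eta$ be a cutoff supported in that ball and equal to $1$ on $B(z,1/4)$. Then
\begin{equation}\label{sub}
w(z)=-GL(\eta w)(z)\le-\int\Gamma(z;\cdot)\,[L,\eta]w\le C\int_{B(z,1/2)}w\le CM_1w(z).
\end{equation}
Here we integrated by parts, using that $[L,\eta]$ is supported away from $z$.

(II) \emph{An $L^2$ bound.} Let $x=0$ and $w=v^p$ with $p\ge2$. We have $r|Yw|\le w+r^2Lw$. So for dyadic $r$, \eqref{sub}, \eqref{sob} and Proposition \ref{cacc} yield
\[
\|w\|_{L^\chi(B(z,r))}\le Cr^{Q/\chi-Q}\|w\|_{L^1(B(z,4r))}.
\]
By a covering with bounded overlap,
\[
\|w\|_{L^\chi(B_\varrho)}\le Cg^{Q/\chi-Q}\|w\|_{L^1(B_{\varrho+4g})}\qquad(g\ge1,\ \varrho+4g\le R).
\]
Put $p_j=2\chi^j$, $g_j=R/(16j^2)$, $\varrho_0=R$ and $\varrho_j=\varrho_{j-1}-4g_j>R/2$. As long as $g_j\ge1$, the numbers $a_j=(R^{-Q}\int_{B_{\varrho_j}}v^{p_j})^{1/p_j}$ satisfy $a_j\le(Cj^2)^{1/p_{j-1}}a_{j-1}$, and so $a_j\le Ca_0$. Stop at the first $j$ with $p_j\ge\log R$; for large $R$ we still have $g_j\ge1$. By \eqref{sub},
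\[
v(0)\le(CR^Q)^{1/p_j}a_j\le C[v]_R .
\]
For bounded $R\geq 1$ the same conclusion follows directly from \eqref{sub}.

(III) \emph{From $L^2$ to $L^1$.} Let $z\in B_{R/2}$ maximize $(R/2-|z|)^Qv(z)$, and put $r=(R/2-|z|)/2$. Then $v\le2^Qv(z)$ on $B(z,r)$. If $r\ge1$, step (II) gives $v(z)^2\le Cv(z)r^{-Q}\int_{B_R}v$. If $r<1$, we use \eqref{sub}. In both cases $R^Qv(0)\le Cr^Qv(z)\le C\int_{B_R}v$.
\end{proof}

\section{Global lower estimates of $\Gamma$}\label{sec:lower}

We now prove the lower bound on a group, and then pass to general backgrounds.

\begin{theorem}\label{lower}
If $X_0=0$, then $\Gamma(x;y)\ge c\,d(x,y)^{2-Q}$ for $d(x,y)\ge R_0$, and bounded entire solutions of $Lu=0$ are constant.
\end{theorem}

The main step is the following propagation of positivity.

\begin{lemma}\label{positive}
Let $X_0=0$ and $\delta\in(0,1)$. There are $\varepsilon,r_0>0$ with the following property. If $r\ge r_0$ is dyadic, $LU=0$ and $0\le U\le1$ in $B(z,16r)$, and $\avg_{B(z,r)}U\ge\delta$, then $U\ge\varepsilon$ in $B(z,2r)$.
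\end{lemma}

\begin{proof}[Proof of Theorem \ref{lower}]
Let $y=0$, let $R=|x|$ be large, and put $U=c_0R^{Q-2}\Gamma(\cdot\,;0)$. By Theorem \ref{upper} we can choose $c_0$ so that $U\le1$ outside $B_{R/2}$. If $\eta$ is a cutoff equal to $1$ on $B_R$ and supported in $B_{2R}$, then
\[
c_0R^{Q-2}=-\int UL^*\eta=\int\nabla\eta\cdot A\nabla U\le\frac CR\int_S|\nabla U|,\qquad S=\{R\le|z|\le2R\}.
\]
Take a dyadic $r\in[R/64,R/32]$ and cover $S$ by a bounded number of balls of radius $r/4$ centered in $S$. By \eqref{grad}, one of the centers $z$ satisfies $[U]_{z,r}\ge c$, and hence $\avg_{B(z,r)}U\ge c^2$. The set $S$ is a dilate of a fixed compact connected set. So $z$ is joined to $x$ in $S$ by a bounded number of steps of length at most $r$. Applying Lemma \ref{positive} at each step gives $U(x)\ge c$.

Next let $u$ be an entire solution with infimum $0$ and supremum $1$. For each large dyadic $r$, the lemma with $\delta=1/2$ applies to $u$ or to $1-u$ on $B_r$. This is impossible as $r\to\infty$.
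\end{proof}

\begin{proof}[Proof of Lemma \ref{positive}]
Let $z=0$, $\varepsilon\in(0,1)$ and $r\ge\log(2/\varepsilon)$. The constants below do not depend on $\varepsilon$. The function $v=\log(2/(U+\varepsilon))$ satisfies $0\le v\le r$ and $Lv=|Yv|^2$. A cutoff $\zeta$ at scale $r$ has $|L^*\zeta|\le C/r$, so $\int_{B_{12r}}|Yv|^2\le Cr^Q$.

Let $\eta$ be a cutoff equal to $1$ on $B_{8r}$ and supported in $B_{12r}$. Since $X_0=0$, Lemma \ref{basic}, \eqref{cut} and Young's inequality give
\[
\int\eta^2|Yv|^2=-\int\nabla\eta^2\cdot A\nabla v\le\frac12\int\eta^2|Yv|^2+\frac C{r^2}\int_{B_{12r}}\big(1+|Yv|^2\big).
\]
Thus $\avg_{B_{8r}}|Yv|^2\le Cr^{-2}$. By \eqref{sob}, there is a number $a$ with $\avg_{B_{4r}}|M_1v-a|\le C$.

We have $U\ge\delta/2$ on a fraction at least $\delta/2$ of $B_r$. By \eqref{grad}, $\osc_{B(\cdot,1)}U>\delta/4$ only on a fraction $C(\delta r)^{-2}$. So for large $r$ we have $M_1v\le\log(8/\delta)$ on a fraction at least $\delta/4$ of $B_r$, and therefore $a\le C_\delta$. Since $v\ge0$,
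\[
\int_{B_{3r}}v\le\int_{B_{4r}}M_1v\le C_\delta r^Q .
\]
Proposition \ref{moser} now gives $v\le C'_\delta$ in $B_{2r}$. The choice $\varepsilon=e^{-C'_\delta}$ ends the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
If $N=n$, the assertions are those of Theorems \ref{upper} and \ref{lower}. Let $N>n$, and let $\widetilde Z_i$ be the left invariant lifts of the $Z_i$ given by Theorem A. Define $\widetilde Y_0,\dots,\widetilde Y_\ell$ by the formulas in (H.2), using $\widetilde X_0$, the $\widetilde Z_i$, and the coefficients composed with $\pi$. These fields may fail to satisfy the rank condition on $\G$. We therefore set
\[
W_i=\widetilde Z_i-\sum_I(c_{iI}\circ\pi)\widetilde Y_{[I]},\qquad
\widetilde L=-\sum_k\widetilde Y_k^*\widetilde Y_k-\sum_iW_i^*W_i+\widetilde Y_0 .
\]
By construction $\widetilde L$ satisfies (H.2) on $\G$. The $W_i$ annihilate every function $u\circ\pi$, so $\widetilde L(u\circ\pi)=(Lu)\circ\pi$. This proves (III).

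Let $\widetilde\Gamma$ be the fundamental solution of $\widetilde L$, and put
\[
\Gamma(x;y)=\int\widetilde\Gamma\big((x,0);(y,\eta)\big)\,d\eta .
\]
Since $\tilde d\ge d$, assertions (I) and (II) follow from Theorems \ref{upper}, \ref{lower} and A.

It remains to check that $\Gamma$ is a fundamental solution. Let $q=\sum_i\sigma_i>2$. For $K\subset\R^n$ compact, the set $\pi^{-1}(K)\cap B_R$ has measure $O(R^{Q-q})$. So the integral of $\widetilde\Gamma((x,0);\cdot)$ over $\pi^{-1}(K)\cap(B_R\setminus B_{R/2})$ is $O(R^{2-q})$, and $\Gamma(x;\cdot)$ is locally integrable. Now take $\varphi\in C_0^\infty(\R^n)$ and a cutoff $\zeta$ on $\G$, equal to $1$ on $B_{R/2}$ and supported in $B_R$. Apply Proposition \ref{exist} to $\zeta\cdot(\varphi\circ\pi)$ and let $R\to\infty$. The terms containing derivatives of $\zeta$ are $O(R^{2-q})$, and we obtain $\int\Gamma(x;y)L\varphi(y)\,dy=-\varphi(x)$.
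\end{proof}

\section{The correctors and the limit operator}

From here on we assume (H.3). The purpose of this section is to construct the objects that appear in Theorem \ref{main2}.

\begin{theorem}\label{corr}
There are random smooth functions $\phi_k$ and vectors $\bar J_k\in\R^N$, $k\le m$, such that $\psi_k=x_k+\phi_k$ and $J_k=A\nabla\psi_k$ satisfy, for every $j$ and $r\ge1$,
\[
L\psi_k=0,\qquad|\phi_k|_j(x)\le\CC,\qquad|M_r^\varphi(J_k-\bar J_k)(x)|\le\CC\,r^{-5/4}.
\]
There are analogous objects $\phi_k^*$, $\psi_k^*$, $J_k^*=A^T\nabla\psi_k^*$ and $\bar J_k^*$ for $L^*$. Moreover $(\bar J_j)_k=(\bar J_k^*)_j=:\bar a_{kj}$ for $k,j\le m$, and $\bar a$ is positive definite.
\end{theorem}

The operator $\Lb$ is then a sum of squares of a basis of the first layer, plus a drift that differs from $X_0$ by a combination of the $[X_k,X_j]$. So Theorem C applies to it. The operator associated in the same way with $L^*$ is $\Lb^*$.

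Fix $k$, let $0<\mu\le1$, and put
\[
\phi=G_\mu(Lx_k),\qquad\psi=x_k+\phi,\qquad J=A\nabla\psi .
\]
Then $L\psi=\mu\phi$. Since $Lx_k=\dv(Ae_k)\in C_b^\infty$, we have $|\mu\phi|\le C$. By uniqueness and \eqref{loc}, $\phi$ depends continuously on $A$ in the topology of $C^\infty$, and the map $A\mapsto\phi$ commutes with left translations.

If $f$ is a $C_b^\infty$ function built from $A$ in such a covariant way, then $\E f$ is a function on the compact space $\Lambda\backslash\G$. We denote its mean by $\langle f\rangle$. We have $\langle Z_if\rangle=0$, and in particular $\langle\phi\rangle=0$. Also
\begin{equation}\label{mean}
|M_r^\varphi(\E f-\langle f\rangle)|\le Cr^{-2}\sup|\E f|\qquad(r\ge1).
\end{equation}
This is trivial for $\Lambda=\G$. For a lattice, solve $\sum_iZ_i^2g=\E f-\langle f\rangle$ on $\Lambda\backslash\G$ with $|g|\le C\sup|\E f|$, and use \eqref{comm}.

For $p\ge8Q$ define the finite number
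\[
\Theta=1+\sup_x\Big\|\sup_{B(x,1)}|\phi|\Big\|_{\Lp}.
\]
In the next two propositions the constants do not depend on $p$ or $\mu$.

\begin{proposition}\label{sens}
For all $x$ and all $r\ge1$,
\[
\|M_r^\varphi\phi(x)\|_{\Lp}+r\,\|M_r^\varphi(J-\langle J\rangle)(x)\|_{\Lp}\le C\sqrt p\,r^{-1/4}\,\Theta .
\]
\end{proposition}

\begin{proposition}\label{buckle}
One has $\limsup_{\mu\to0}\Theta\le Cp^2$.
\end{proposition}

We shall also need an averaged form of Lemma \ref{basic}. Apply that lemma with $\rho_r\Phi$ in place of $\Phi$, take expectations, and let $r\to\infty$. For covariant $\Phi$ and $\nabla w$ with $|\Phi|_s\le C$, this gives
\begin{equation}\label{avbasic}
|\langle\Phi\cdot\nabla w\rangle|\le C\langle|Yw|+|Lw|\rangle .
\end{equation}

\begin{proof}[Proof of Theorem \ref{corr}]
Choose a sequence $\mu\to0$ along which the functions $\phi$, for all $k$ and for both $L$ and $L^*$, converge weakly in $L^2(\mathbb P\otimes dx)$ on every ball, and the vectors $\langle J\rangle$ converge. The limits $\psi_k$ solve $L\psi_k=0$ almost surely. The bounds of the two propositions on $[\phi]_{x,1}$ and on the averages of $J$ pass to the limit by weak lower semicontinuity. The bounds on $|\phi_k|_j$ then follow from \eqref{loc}.

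It is enough to prove the assertions on $\bar a$ for fixed $\mu$. Since $\dv J_j=\mu\phi_j-X_0\phi_j$ and $\dv J_k^*=\mu\phi_k^*+X_0\phi_k^*$,
\begin{align*}
\langle\nabla\psi_k^*\cdot A\nabla\psi_j\rangle&=\langle J_j\rangle_k-\mu\langle\phi_k^*\phi_j\rangle+\langle\phi_k^*X_0\phi_j\rangle\\
&=\langle J_k^*\rangle_j-\mu\langle\phi_k^*\phi_j\rangle-\langle\phi_jX_0\phi_k^*\rangle .
\end{align*}
Hence $\langle J_j\rangle_k=\langle J_k^*\rangle_j$. For $\xi\in\R^m$, put $w=\sum\xi_k\psi_k$ and $f=\sum\xi_k\phi_k$. A similar computation gives
\[
\sum_{k,j}\xi_k\xi_j\langle J_j\rangle_k=\langle|Yw|^2\rangle+\mu\langle f^2\rangle .
\]
On the other hand, $|\xi|=|\langle\nabla w\rangle|\le C\langle|Yw|+\mu|f|\rangle$ by \eqref{avbasic}. So the quadratic form is at least $c|\xi|^2$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{sens}]
Let $x=0$, and let $F$ be either $M_r^\varphi\phi(0)$ or $r\,e_i\cdot M_r^\varphi J(0)$. By \eqref{mean} and \eqref{loc}, it suffices to estimate $F-\E F$. Accordingly put $f=\varphi_r$ or $f=-r\dv(\varphi_rA^Te_i)$, and let $v=G_\mu^*f$. In both cases $|f|\le Cr^{1-Q}$. With $\tau(x)=(1+|x|/r)^{1/2}$, we claim that
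\begin{equation}\label{weighted}
\int\tau\,\big(|Yv|^2+|L^*v|^2\big)\le Cr^{2-Q}.
\end{equation}

First consider $I=\int(|Yv|^2+\mu v^2)\le\int fv$. In the first case $I\le Cr^{2-Q}$ by \eqref{double}. In the second, Lemma \ref{basic} for $L^*$ gives
\[
I\le Cr^{1-Q}\int_{B_r}\big(|Yv|+\mu|v|+|f|\big)\le Cr^{1-Q/2}\sqrt I+Cr^{2-Q},
\]
and again $I\le Cr^{2-Q}$.

Next let $|x|\ge4r$ and $g=\Gamma_\mu(\cdot\,;x)$, so that $v(x)=\int fg$. On $B_{2r}$ we have $Lg=\mu g$ and $0\le g\le C|x|^{2-Q}$. Hence $|v(x)|\le C|x|^{2-Q}$. This is immediate in the first case, and follows from Lemma \ref{basic} and \eqref{cacc2} in the second. By \eqref{cacc2} for $L^*$, the shell $\{t\le|x|\le2t\}$ contributes at most $Ct^{2-Q}$ to $I$ when $t\ge8r$. Since $Q\ge3$ and $L^*v=\mu v-f$, summing over the shells proves \eqref{weighted}.

Now resample $\omega_z$. The matrix $A^z-A$ vanishes outside $B(z,1)$, and
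\[
(\mu-L)(\phi^z-\phi)=\dv\Phi^z,\qquad\Phi^z=(A^z-A)\nabla\psi^z .
\]
By \eqref{loc}, $|\Phi^z|_s\le C\Theta_z$, where $\Theta_z=1+\sup_{B(z,2)}|\phi^z|$ has norm at most $C\Theta$ in $\Lp$. By \eqref{energy},
\[
F^z-F=-\int\Phi^z\cdot\nabla v,
\]
with the additional term $r\int\varphi_r\,e_i\cdot\Phi^z$ in the second case. That term is at most $Cr^{1-Q}\Theta_z$ and vanishes for $|z|>r+1$. Thus Lemma \ref{basic} and \eqref{weighted} give
\[
\sum_z|F^z-F|^2\le Cr^{2-Q}\sup_z\frac{\Theta_z^2}{\tau(z)} .
\]
Since $p\ge8Q$,
\[
\Big\|\sup_z\tau(z)^{-1/2}\Theta_z\Big\|_{\Lp}\le C\Theta\Big(\sum_z\tau(z)^{-p/2}\Big)^{1/p}\le C\Theta\,r^{Q/p}.
\]
We conclude by Theorem D, because $1-Q/2+Q/p\le-1/4$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{buckle}]
Since $|L\phi|\le C$, \eqref{avbasic} gives
\[
\mu\langle\phi^2\rangle+\langle|Y\phi|^2\rangle=-\langle Ae_k\cdot\nabla\phi\rangle\le C\langle|Y\phi|\rangle+C .
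\]
So $\langle(\mu\phi)^2\rangle\le C\mu$. Fix $p$ and a dyadic $R\geq2$. By \eqref{loc} and the bound $|\mu\phi|\le C$, we have $\sup_{B(x,9R)}|\mu\phi|\to0$ in $\Lp$ as $\mu\to0$, uniformly in $x$.

Let $\eta$ be a cutoff equal to $1$ on $B(x,8R)$ and supported in $B(x,9R)$. The function
\[
u(z)=\psi(z)-x_k+G(\eta\mu\phi)(z)
\]
solves $Lu=0$ in $B(x,8R)$. By \eqref{ball}, for small $\mu$ the norm of $\sup_{B(x,8R)}|u-\phi|$ in $\Lp$ is at most $CR$.

Put $\Xi=\sup_x\|[\phi]_{x,R}\|_{\Lp}$. By a covering argument, $\|[\phi]_{x,8R}\|_{\Lp}\le C\Xi$. Applying Proposition \ref{moser} and \eqref{moll} to $u$, we obtain for dyadic $t\le R$
\[
\Theta\le C\Xi+CR,\qquad\Xi\le\sup_x\|M_t\phi(x)\|_{\Lp}+C\,\frac tR\,\Xi+CR .
\]
Fix the ratio $t/R$ so small that the second occurrence of $\Xi$ in the last inequality can be absorbed. Proposition \ref{sens} then gives $\Theta\le C\sqrt p\,R^{-1/4}\Theta+CR$ for small $\mu$. Choose $R$ comparable to a sufficiently large multiple of $p^2$.
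\end{proof}

\section{Mean value formulas at large scales}

In this section we show that solutions of $Lu=0$ nearly satisfy the mean value formulas of $\Lb$. We write everything for balls centered at $0$; the estimates are uniform in the center.

Fix $\eta\in C_0^\infty(B_1)$ equal to $1$ on $B_{1/2}$, and put $\eta^R=\eta\circ\delta_{1/R}$. For $z\in B_{R/4}$ we have $\Lb^*(\eta^R\,\Gb(z;\cdot))=-\delta_z+K_R(z;\cdot)$, where $\delta_z$ is the Dirac mass and $K_R(z;\cdot)$ is smooth and supported in $B_R\setminus B_{R/2}$. So for every smooth $u$,
\begin{equation}\label{rep}
P_Ru(z):=\int K_R(z;\cdot)\,u=u(z)+\int\eta^R\,\Gb(z;\cdot)\,\Lb u .
\end{equation}
In particular, $P_R$ reproduces the solutions of $\Lb u=0$, among them $1,x_1,\dots,x_m$. By scaling, a product of fields $Z_i$ of total degree $\nu$, applied to $P_Ru$, is at most $CR^{-\nu}[u]_R$ on $B_{R/4}$.

\begin{theorem}\label{mvf}
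Fix $\alpha\in(0,1)$ and $j\ge1$. If $R$ is dyadic and $Lu=0$ in $B_{4R}$, then
\begin{align*}
|u(0)-P_Ru(0)|&\le\CC R^{-1}[u]_{4R},\\
\Big|\nabla^ju(0)-\sum_k\nabla^j\psi_k(0)\,X_kP_Ru(0)\Big|&\le\CC R^{-1-\alpha}[u]_{4R},
\end{align*}
where $\CC$ does not depend on $u$.
\end{theorem}

The proof rests on a weak comparison of $L$ with $\Lb$ and on a regularity estimate. We call $\zeta\in C_0^\infty(B_R)$ \emph{adapted to $B_R$} if $|Z_{i_1}\cdots Z_{i_j}\zeta|\le R^{-\nu_{i_1}-\dots-\nu_{i_j}}$ for $0\le j\le3$. We write $\xi\cdot\psi=\sum_k\xi_k\psi_k$ and $\phi=(\phi_1,\dots,\phi_m)$.

\begin{proposition}\label{weak}
There are tame variables $\CC_R\ge1+[\phi]_R$, with $R$ dyadic, such that for every smooth $u$ and every $\zeta$ adapted to $B_R$,
\[
\Big|\int\zeta\,(\Lb u-Lu)\Big|\le\CC_RR^{Q-3}\big([u]_R+R[\nabla u]_R+R^2[Lu]_R\big).
\]
\end{proposition}

If $Lu=0$ in $B_{4R}$, the last bracket is at most $C[u]_{4R}$, by \eqref{grad}.

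\begin{proposition}\label{reg}
Fix $\alpha\in(0,1)$. There is a tame $\CC$, independent of $u$ and $R$, with the following property. If $R$ is dyadic and $Lu=0$ in $B_R$, there are $a\in\R$ and $\xi\in\R^m$ such that $R|\xi|\le C[u]_R$ and
\[
[u-a-\xi\cdot\psi]_r\le\CC\,(r/R)^{1+\alpha}[u]_R\qquad\text{for all dyadic }r\le R .
\]
\end{proposition}

\begin{proof}[Proof of Theorem \ref{mvf}]
Normalize $[u]_{4R}=1$, and let $v=u-a-\xi\cdot\psi$ be given by Proposition \ref{reg} on $B_{4R}$. For dyadic $r\in[2,R]$ and $z$ near $0$, \eqref{rep} gives
\[
P_rv(z)-P_{r/2}v(z)=\int(\eta^r-\eta^{r/2})\,\Gb(z;\cdot)\,\Lb v .
\]
At $z=0$ the test function is $Cr^{2-Q}$ times a function adapted to $B_r$. After applying $X_k$ in $z$, it is $Cr^{1-Q}$ times such a function. Proposition \ref{weak} yields
\[
|(P_r-P_{r/2})v(0)|+r\,|X_k(P_r-P_{r/2})v(0)|\le\CC\,\CC_r\,r^\alpha R^{-1-\alpha}.
\]
Moreover $|P_1v(0)|$, $|X_kP_1v(0)|$ and $|v|_j(0)$ are at most $C[v]_1\le\CC R^{-1-\alpha}$. Summing over $r$, and using $0<\alpha<1$, we get $|P_Rv(0)|\le\CC R^{-1}$ and $|X_kP_Rv(0)|\le\CC R^{-1-\alpha}$. So both left-hand sides in the theorem, computed for $v$, satisfy the required bounds.

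Computed for $a+\xi\cdot\psi$, they equal $|\xi\cdot(\phi-P_R\phi)(0)|$ and $|\sum_k\nabla^j\psi_k(0)X_kP_R(\xi\cdot\phi)(0)|$. These are at most $\CC R^{-1}$ and $\CC R^{-2}$ respectively.
\end{proof}

\begin{proof}[Proof of Proposition \ref{weak}]
Call a term \emph{admissible} if it satisfies the required bound with a tame constant independent of $u$ and $\zeta$. We shall use the Cauchy--Schwarz inequality, and the fact that $[f]_R$ is tame whenever the values $f(x)$ are. We have
\[
\int\zeta(\Lb u-Lu)=\sum_{i\le N}\int Z_i\zeta\,(A\nabla u)_i-\sum_{k,j\le m}\bar a_{kj}\int X_k\zeta\,X_ju .
\]
The terms with $i>m$ are admissible, since $|Z_i\zeta|\le R^{-2}$.

Fix $k\le m$, put $\theta=X_k\zeta$, and write $X_0=b\cdot\nabla$. The field $g=J_k^*-\bar J_k^*-\phi_k^*b$ satisfies $\dv g=L^*\psi_k^*=0$. A direct computation shows that
\[
(A\nabla u)_k=\bar J_k^*\cdot\nabla u+g\cdot\nabla u-\dv(\phi_k^*A\nabla u)+\phi_k^*Lu .
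\]
Multiply by $\theta$ and integrate. The last two terms are admissible, because $|\theta|\le R^{-1}$ and $|\nabla\theta|\le CR^{-2}$. In the first term, the components with $j\le m$ cancel the terms containing $\bar a_{kj}$. The other components are admissible after an integration by parts, since $|Z_j\theta|\le R^{-3}$ for $j>m$. There remains
\[
\int\theta\,g\cdot\nabla u=-\sum_i\int g_i\,u\,Z_i\theta ,
\]
and here too the terms with $i>m$ are admissible.

Fix $i\le m$, and put $f=g_i=(J_k^*-\bar J_k^*)_i$ and $\vartheta=Z_i\theta$. Then
\[
|\vartheta|\le R^{-2},\qquad|\nabla\vartheta|\le CR^{-3},\qquad|X_0\vartheta|\le CR^{-4}.
\]
We claim that
\begin{equation}\label{potential}
f=\dv\sigma+X_0\sigma_0+M_Rf,\qquad|\sigma|+|\nabla\sigma_0|+R^{-1}|\sigma_0|+R\,|M_Rf|\le\CC
\end{equation}
at each point. (A potential like $\sigma_0$ is used for parabolic equations in \cite{GS}.) First,
\[
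f-M_1f=-\dv\int\rho(y)\,y\int_0^1f\big(\,\cdot\,\exp(t\,y\cdot\nabla)\big)\,dt\,dy .
\]
Next, apply \eqref{dec} to $\varphi=\rho_{1/2}-\rho$. By \eqref{comm},
\[
M_{r/2}f-M_rf=-\sum_{j\ge1}X_j\big(rM_r^{\tilde\varphi^j}f\big)-X_0\big(r^2M_r^{\tilde\varphi^0}f\big).
\]
Summing over dyadic $r\in[2,R]$ defines $\sigma$ and $\sigma_0$. By Theorem \ref{corr}, averages of $f$ at scale $r$ are at most $\CC r^{-5/4}$, and by \eqref{comm} their gradients are at most $\CC r^{-9/4}$. This proves \eqref{potential}.

Finally, using $X_0u=Lu-\dv(A\nabla u)$, we get
\begin{align*}
\int fu\vartheta={}&-\int\sigma\cdot\nabla(u\vartheta)-\int\sigma_0u\,X_0\vartheta-\int\sigma_0\vartheta\,Lu\\
&-\int\nabla(\sigma_0\vartheta)\cdot A\nabla u+\int u\vartheta\,M_Rf .
\end{align*}
By \eqref{potential}, each of these five terms is admissible.
\end{proof}

\begin{proof}[Proof of Proposition \ref{reg}]
Let $Lv=0$ in $B_{4r}$, and let $r$ and $t=\delta r\le r/8$ be dyadic. Apply $M_t$ to the identity \eqref{rep} for $P_rv$, at a point of $B_{r/8}$. The test function becomes $C_\delta r^{2-Q}$ times a function adapted to $B_r$. So by Proposition \ref{weak},
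\[
|M_tv-M_tP_rv|\le C_\delta\,\CC_r\,r^{-1}[v]_{4r}\qquad\text{on }B_{r/8}.
\]
By \eqref{moll} and the bounds on the derivatives of $P_rv$, it follows that
\[
[v-P_rv]_{r/8}\le\big(C\delta+C_\delta\,\CC_r/r\big)[v]_{4r}.
\]
By Taylor's formula and scaling, $P_rv(z)$ differs from some $a'+\sum_{k\le m}\xi'_kz_k$ by at most $C(|z|/r)^2[v]_{4r}$, where $r|\xi'|\le C[v]_{4r}$. Replacing $z_k$ by $\psi_k$ adds the error $\xi'\cdot\phi$.

Put $E(r)=\min_{a,\xi}[u-a-\xi\cdot\psi]_r$, and apply the above to the function $v$ that realizes $E(4r)$. For $\theta\le1/32$ we obtain
\[
E(4\theta r)\le\Big(C\theta^2+\theta^{-Q/2}\big(C\delta+C_\delta\,\CC_r/r\big)\Big)E(4r).
\]
Choose $\theta$, then $\delta$, both negative powers of $2$, and then $\varepsilon>0$, so that the bracket is at most $\theta^{1+\alpha}$ whenever $\CC_r\le\varepsilon r$. Since $[\phi]_r\le\CC_r$, we may take $\varepsilon$ so small that this condition also implies
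\begin{equation}\label{nondeg}
c\,(|a|+r|\xi|)\le[a+\xi\cdot\psi]_r\le C(|a|+r|\xi|)\qquad\text{for all }a,\xi .
\end{equation}
Let $r_*\ge1/\delta$ be the least dyadic number such that $\CC_r\le\varepsilon r$ for all dyadic $r\ge r_*$. It is tame, because $r_*\le C+C\sum_r\CC_r^2/r$. Iteration gives
\[
E(r)\le C(r/R)^{1+\alpha}[u]_R\qquad(r_*\le r\le R).
\]
Let $(a_r,\xi_r)$ realize $E(r)$. By \eqref{nondeg}, $R|\xi_R|\le C[u]_R$ and
\[
|a_r-a_{2r}|+r|\xi_r-\xi_{2r}|\le CE(2r).
\]
Summing these bounds shows that $(a,\xi)=(a_{r_*},\xi_{r_*})$ satisfies the assertion for $r_*\le r\le R$, with a deterministic constant. For $r<r_*$ we lose at most the factor $r_*^{Q/2+2}$. If $R<r_*$, take $a=0$ and $\xi=0$.
\end{proof}

\section{Asymptotics of $\Gamma$ and its derivatives}

Theorem \ref{mvf} reduces the pointwise comparison of $\Gamma$ with $\Gb$ to a comparison of averages, which we carry out first.

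\begin{lemma}\label{averages}
Let $R$ be dyadic and $d(x,y)\le32R$. Put $K=\varphi_R(x^{-1}\,\cdot\,)$ and $K'=\varphi'_R(y^{-1}\,\cdot\,)$, where $\varphi,\varphi'\in C_0^\infty(B_1)$. Then
\[
\Big|\iint K(z)\,(\Gamma-\Gb)(z;z')\,K'(z')\,dz\,dz'\Big|\le\CC R^{1-Q}.
\]
\end{lemma}

\begin{proof}
Let $x=0$, $u=GK'$ and $\zeta=\int K(z)\Gb(z;\cdot)\,dz$, so that $Lu=-K'$ and $\Lb^*\zeta=-K$. Theorem \ref{upper} gives $|u(z)|\le C(R+|z|)^{2-Q}$. By \eqref{energy} and Lemma \ref{locgrad}, $\|\nabla u\|_{L^2}\le CR^{1-Q/2}$. For $r\ge256R$,
\[
\int\eta^r\zeta\,(\Lb u-Lu)=-\int uK+\int\zeta K'+O(r^{2-Q}).
\]
So it is enough to bound the left-hand side uniformly in dyadic $r$.

Write $\eta^r$ as $\eta^{256R}$ plus the sum of the $\eta^t-\eta^{t/2}$ over dyadic $t\in(256R,r]$. The piece at scale $t$, multiplied by $\zeta$, is $Ct^{2-Q}$ times a function adapted to $B_t$. By Proposition \ref{weak}, its contribution is at most
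\[
C\,\CC_t\big(t^{-1}R^{2-Q}+t^{-Q/2}R^{1-Q/2}+t^{1-Q/2}R^{-Q/2}\big)\le C\,\CC_t\,(R/t)^{1/2}R^{1-Q}.
\]
Summing over $t$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
For $1\le d\le32$, assertions (I)--(III) follow from Proposition \ref{exist} and Theorem \ref{corr}. For $d>32$, choose a dyadic $R\in[d/32,d/16]$. On $B(x,4R)\times B(y,4R)$ we have $\Gamma\le CR^{2-Q}$. There $\Gamma$ is annihilated by $L$ in the first variable and by $L^*$ in the second.

Let $P$ be the operator $P_R$ centered at $x$, and let $P^*$ be the analogous operator for $\Lb^*$ centered at $y$. Apply Theorem \ref{mvf} in each variable in turn. We get
\[
\big|\nabla_x^i\nabla_y^j\Gamma(x;y)-D_x^iD_y^j(P\otimes P^*)\Gamma(x;y)\big|\le\CC R^{2-Q-\kappa-\alpha},
\]
where $\alpha$ can be replaced by $1$ if $i=j=0$. The functional $D_x^iD_y^j(P\otimes P^*)$, evaluated at $(x;y)$, is a finite combination of averages as in Lemma \ref{averages}, with coefficients at most $\CC R^{-\kappa}$. Replacing $\Gamma$ by $\Gb$ in it therefore costs $\CC R^{1-Q-\kappa}$. Since $(P\otimes P^*)\Gb=\Gb$ near $(x;y)$, this proves (I) and (III). Assertion (II) follows from (III) and the homogeneity of $\Gb$.

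For (IV), choose a rational $\alpha\in(0,1)$ with $1+\alpha>\beta$, and let $R\to\infty$ in Proposition \ref{reg}. We find that on every ball $u$ lies in the span of $1,\psi_1,\dots,\psi_m$. By \eqref{nondeg} these functions are linearly independent on large balls, so the coefficients do not depend on the ball.
\end{proof}

\end{document}
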